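\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{Theorem~\ref{#1}}\begin{restatedinner}}
  {\end{restatedinner}}
\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{The optimal $\chi$-bound for long-unichord-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{long-unichord-free} if none of its cycles of length at
least~5 has exactly one chord. Pham and Trotignon showed that such a
graph has chromatic number $O(\omega^3)$, where $\omega$ is its clique
number. We find the optimal bound for every $\omega$: it is the number
of odd entries in the first $\omega$ rows of Pascal's triangle, which is
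$\Theta(\omega^{\log_2 3})$. We also prove that amalgams, substitutions
and gluing along cliques together preserve polynomial
$\chi$-boundedness. This answers a question of Pham and Trotignon.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $\chi(G)$ for the
chromatic number of $G$ and $\omega(G)$ for the size of its largest
clique. Following Gy\'arf\'as~\cite{Gy}, we call $G$
\emph{$\chi$-bounded by $f$} when $\chi(H)\le f(\omega(H))$ for all
induced subgraphs $H$ of $G$. A class is \emph{$\chi$-bounded} when one
function $f$ serves for all its members, and \emph{polynomially
$\chi$-bounded} when some polynomial does. These two notions differ, as
shown by Bria\'nski, Davies and Walczak~\cite{BDW}.

A graph is \emph{unichord-free} if none of its cycles has exactly one
chord, and \emph{long-unichord-free} if this holds for its cycles of
length at least~5. Trotignon and Vu\v skovi\'c~\cite{TV} proved that
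unichord-free graphs satisfy $\chi\le\max(3,\omega)$. Penev~\cite{Pe}
gave an exponential bound for graphs with no induced subdivision of the
\emph{house} (the 5-cycle with one chord). Both classes consist of
long-unichord-free graphs, and Pham and Trotignon~\cite{PT} proved that
all long-unichord-free graphs satisfy $\chi\le\binom{\omega+2}{3}$. We
know of no later improvement of this bound.

Here we determine the best possible bound. Let $\sigma(i)$ be the number
of ones in the binary expansion of $i$. For integers $k\ge2$ and
$n\ge0$, put
\[
  g_k(n)=\sum_{i=0}^{n-1}(k-1)^{\sigma(i)} .
\]
The number $g_3(n)$ counts the odd entries in the first $n$ rows of
Pascal's triangle (see~\cite{Ha}). It lies between $\frac13n^{\log_23}$
and $n^{\log_23}$, where $\log_23=1.584\ldots$, and its first values are
as follows.
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\\hline
\text{bound of \cite{PT}}&1&4&10&20&35&56&84&120\\
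g_3(n)&1&3&5&9&11&15&19&27
\end{array}
\]

\begin{restated}{th:upper}
Every long-unichord-free graph is $\chi$-bounded by $g_3$, and hence by
$x^{\log_23}$.
\end{restated}

\begin{restated}{th:lower}
For every $n\ge1$, some long-unichord-free graph has clique number $n$
and chromatic number $g_3(n)$.
\end{restated}

The upper bound rests on a coloring property that passes through
amalgams, substitutions and clique cutsets with no loss at all
(definitions are in the next section). This has a second application.
Chudnovsky, Penev, Scott and Trotignon~\cite{CPST} proved that
substitution preserves polynomial $\chi$-boundedness, and Pham and
Trotignon asked whether 1-joins and amalgams do so too. Kim, Kwon, Oum
and Sivaraman~\cite{KKOS} settled the case of 1-joins. For amalgams, the
best result we know is that of Penev~\cite{Pe}, which turns a polynomial
bound into a superpolynomial one. We settle the remaining case.

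\begin{restated}{th:poly}
Let $d\ge1$ be an integer and let $\mathcal B$ be a class $\chi$-bounded
by $x^d$. The closure of $\mathcal B$ under amalgam composition,
substitution and gluing along a clique is $\chi$-bounded by
$(8x)^{6d+32}$. In particular, these operations together preserve
polynomial $\chi$-boundedness.
\end{restated}

Several ingredients of our proofs have precedents. Strengthening the
induction by a constraint on a clique is the approach of~\cite{PT}, and
we start from the same decomposition theorem for cap-free
graphs~\cite{CCKV}. Controlling the colors on the neighborhood of one
vertex is how 1-joins are handled in~\cite{KKOS}. Sorting weighted
vertices by order of magnitude and coloring the heavy ones last comes
from~\cite{CPST}, which also uses iterated substitution for lower
bounds. What we add is a simultaneous bound on the number of colors in
each of a chain of common neighborhoods, and a construction that matches
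the resulting function exactly.

\subsection*{Outline of the paper}

Section~\ref{sec:op} recalls the operations and the theorems that we
quote.

Section~\ref{sec:prop} introduces our coloring property and shows that
the operations preserve it.

Section~\ref{sec:tf} establishes the property for triangle-free graphs.

Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower
bounds for long-unichord-free graphs. The former also gives a bound for
cap-free graphs.

Section~\ref{sec:poly} deals with arbitrary polynomially $\chi$-bounded
classes, and Section~\ref{sec:open} lists some questions.

\section{Operations and known results}
\label{sec:op}

We write $\N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Cliques may be
empty. Two disjoint sets of vertices are \emph{complete} to each other
if all edges between them are present; this holds in particular when one
of them is empty. A vertex is \emph{universal} if it is adjacent to all
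the others.

\subsection*{Gluing along a clique}

Let $G_1$ and $G_2$ be graphs whose common vertices form a clique $K$ in
both. Their union $G$ is obtained by \emph{gluing along a clique}. If
$G_1$ and $G_2$ each have a vertex outside $K$, then $K$ is a
\emph{clique cutset} of $G$.

\subsection*{Amalgams, 1-joins and substitutions}

Let $G_1,G_2,K$ be as above. For $t=1,2$, suppose that $G_t$ has a
vertex $u_{3-t}\notin K$ with neighborhood $K\cup A_t$, where $A_t$ is
disjoint from $K$ and complete to $K$. Put
$X_t=V(G_t)\sm(K\cup\{u_{3-t}\})$. The \emph{amalgam composition} of
$G_1$ and $G_2$ is the graph $G$ formed from the union of $G_1\sm u_2$
and $G_2\sm u_1$ by making $A_1$ complete to $A_2$. When $K=\emptyset$,
it is the \emph{1-join composition} of $G_1$ and $G_2$ \emph{at $u_2$
and $u_1$}.

We say that $G$ \emph{has an amalgam} if it arises in this way with
$A_t\ne\emptyset$ and $|X_t|\ge2$ for $t=1,2$. In that case $G_1$ and
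$G_2$ are isomorphic to proper induced subgraphs of $G$. We do not impose
these two conditions on the operation itself, which only makes our
closure results stronger.

To \emph{substitute} a graph $H$ for a vertex $v$ of $G$ is to replace
$v$ by a copy of $H$ complete to $N(v)$. This amounts to adding a
universal vertex $u$ to $H$ and taking the 1-join composition with $G$
at $u$ and $v$.

\subsection*{Results that we use}

A \emph{cap} consists of a chordless cycle of length at least~4 and one
further vertex, which has exactly two neighbors on the cycle, these two
being adjacent. A graph is \emph{cap-free} if it has no induced cap.
Long-unichord-free graphs are cap-free. We quote the next theorem in the
form given in~\cite{PT}.

\begin{theorem}[Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c \cite{CCKV}]
\label{th:cap}
Every connected cap-free graph is chordal, or is triangle-free, or has a
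universal vertex, a cutvertex or an amalgam.
\end{theorem}

\begin{theorem}[Dirac \cite{Di}]
\label{th:dirac}
Every chordal graph is complete or has a clique cutset.
\end{theorem}

\begin{theorem}[Trotignon and Vu\v skovi\'c \cite{TV}]
\label{th:tv}
Every unichord-free graph $G$ satisfies $\chi(G)\le\max(3,\omega(G))$.
\end{theorem}

The following lemma is also known (see \cite[Section~7]{PT}). We include
a short proof.

\begin{lemma}
\label{l:closed}
The class of long-unichord-free graphs is closed under adding a
universal vertex and under 1-join composition.
\end{lemma}

\begin{proof}
A cycle of length at least~5 through a universal vertex has at least two
chords, which gives the first statement.

Let $G$ be a 1-join composition of long-unichord-free graphs $G_1$ and
$G_2$. Suppose that an induced subgraph $C$ of $G$ is a cycle of length
at least~5 with a single chord $xy$. Put $Y_t=V(C)\cap X_t$ and
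$B_t=V(C)\cap A_t$. If $|Y_2|\le1$, then $Y_2\subseteq A_2$ because $C$
is connected, so $G_1$ contains an induced copy of $C$. Hence
$|Y_2|\ge2$, and likewise $|Y_1|\ge2$. As $C$ is 2-connected, it follows
that $|B_1|,|B_2|\ge2$.

The graph $C$ is the union of the edge $xy$ and two internally disjoint
paths $P,P'$ from $x$ to $y$. It has three cycles, and $P\cup P'$ has
length at least~5. Since $K_{2,3}$ has three 4-cycles, we get
$|B_1|=|B_2|=2$. So the edges between $Y_1$ and $Y_2$ form a 4-cycle,
which we may assume is $P$ together with $xy$. Then $x$ and $y$ lie in
different sets $Y_t$, so $P'$ also has an edge between $Y_1$ and $Y_2$,
a contradiction.
\end{proof}

\section{A property closed under amalgams and clique cutsets}
\label{sec:prop}

Call $g:\N\to\N$ \emph{admissible} if $g(0)=0$, $g(1)\ge1$ and
$g(a)+g(b)\le g(a+b)$ for all $a,b\in\N$. Such a function is increasing.
In this section $g$ is a fixed admissible function.

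An \emph{instance} on a graph $G$ is a triple $(w,n,Q)$, where:
\begin{itemize}
\item $w:V(G)\to\N$ gives each vertex a \emph{weight};
\item $n\in\N$, and every clique $C$ has weight
  $w(C)=\sum_{v\in C}w(v)$ at most~$n$;
\item $Q=(q_1,\dots,q_m)$ is a possibly empty sequence of distinct,
  pairwise adjacent vertices.
\end{itemize}
For $0\le i\le m$, let $S_i$ be the set of vertices adjacent to all of
$q_1,\dots,q_i$, and let $n_i=n-w(q_1)-\dots-w(q_i)$. Thus $S_0=V(G)$,
$n_0=n$ and $n_i\ge0$, and every clique contained in $S_i$ has weight at
most $n_i$.

A \emph{solution} assigns to each vertex $v$ a set $c(v)$ of $g(w(v))$
colors, so that adjacent vertices receive disjoint sets and
\begin{equation}\label{e:sol}
  |c(S_i)|\le g(n_i)\qquad\text{for } i=0,\dots,m .
\end{equation}
Here $c(S)$ stands for $\bigcup_{v\in S}c(v)$. A graph has
\emph{Property $R_g$} if all instances on it have a solution.

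\begin{lemma}
\label{l:chi}
A graph with Property $R_g$ is $\chi$-bounded by $g$.
\end{lemma}

\begin{proof}
Given an induced subgraph $H$, give weight~1 to its vertices and
weight~0 to the others. Take $n=\omega(H)$ and $Q$ empty. Choosing one
color from $c(v)$ for each $v\in V(H)$, where $c$ is a solution, colors
$H$ with at most $g(\omega(H))$ colors.
\end{proof}

We will have to combine solutions on two graphs $G_1$ and $G_2$. The sets
and numbers attached to an instance on $G_t$ are then written $S_i^t$
and $n_i^t$.

\begin{lemma}
\label{l:rename}
Let $K$ be a clique of both $G_1$ and $G_2$. For $t=1,2$, let $c_t$ be a
solution of an instance $(w_t,n,Q^t)$ on $G_t$, and let
$Z_t\subseteq V(G_t)\sm K$ be complete to $K$. Suppose that $w_1$ and
$w_2$ agree on $K$, that $Q^1$ and $Q^2$ both begin with
$q_1,\dots,q_j\in K$ (where $j\ge0$), and that
$|c_2(Z_2)|\le|c_1(Z_1)|$. Then the colors of $c_2$ can be renamed so
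that:
\begin{itemize}
\item $c_2(v)=c_1(v)$ for all $v\in K$;
\item $c_2(Z_2)\subseteq c_1(Z_1)$;
\item $|c_1(S_i^1)\cup c_2(S_i^2)|\le g(n_i)$ for $0\le i\le j$, where
  $n_i=n_i^1=n_i^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $t$ we choose sets of colors
$P_0^t\supseteq\dots\supseteq P_j^t$ such that
\[
  |P_i^t|=g(n_i),\qquad c_t(S_i^t)\subseteq P_i^t,\qquad
  c_t(q_i)\subseteq P_{i-1}^t\sm P_i^t \ \text{ when } i\ge1 .
\]
The set $P_0^t$ exists by~\eqref{e:sol}. Suppose that $P_{i-1}^t$ is
chosen. It contains $c_t(q_i)$, since $q_i\in S_{i-1}^t$. The set
$P_{i-1}^t\sm c_t(q_i)$ contains $c_t(S_i^t)$, and its size is
$g(n_{i-1})-g(w_t(q_i))\ge g(n_i)\ge|c_t(S_i^t)|$. So $P_i^t$ can be
chosen between these two sets.

For $1\le i\le j$, take a bijection from $P_{i-1}^2\sm P_i^2$ to
$P_{i-1}^1\sm P_i^1$ that maps $c_2(q_i)$ onto $c_1(q_i)$. The set
$c_t(Z_t)$ and the sets $c_t(v)$ for $v\in K\sm\{q_1,\dots,q_j\}$ are
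pairwise disjoint subsets of $P_j^t$. So some bijection from $P_j^2$ to
$P_j^1$ maps each such $c_2(v)$ onto $c_1(v)$ and maps $c_2(Z_2)$ into
$c_1(Z_1)$. Together these bijections map $P_i^2$ onto $P_i^1$ for every
$i\le j$, and they give the required renaming.
\end{proof}

\begin{theorem}
\label{th:closure}
Property $R_g$ is closed under adding a universal vertex, gluing along a
clique, amalgam composition and substitution.
\end{theorem}

\begin{proof}
Substitution is a combination of the first and third operations, so we
need only treat the first three. Let $G$ be obtained by one of them from
graphs with Property $R_g$. Let $(w,n,Q)$ be an instance on $G$, with
$Q=(q_1,\dots,q_m)$.

\subsubsection*{Adding a universal vertex}

Let $z$ be the added vertex. On $G\sm z$, solve the instance
$(w,n-w(z),Q')$, where $Q'$ is $Q$ with $z$ deleted if it occurs. Denote
its sets and numbers by $S'_i$ and $n'_i$. Give $z$ a set of $g(w(z))$
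new colors. If $z\in\{q_1,\dots,q_i\}$, then $S_i=S'_{i-1}$ and
$n_i=n'_{i-1}$, so~\eqref{e:sol} holds. Otherwise $S_i=S'_i\cup\{z\}$,
and $S_i$ receives at most $g(n_i-w(z))+g(w(z))\le g(n_i)$ colors.

\subsubsection*{Gluing along a clique}

Let $G$ be obtained by gluing $G_1$ and $G_2$ along $K$. By symmetry,
assume that $Q$ lies in $G_1$. Let $j\ge0$ be the largest index with
$q_1,\dots,q_j\in K$. Solve $(w,n,Q)$ on $G_1$ and
$(w,n,(q_1,\dots,q_j))$ on $G_2$, and apply Lemma~\ref{l:rename} with
$Z_1=Z_2=\emptyset$. The two solutions now agree on $K$, so they define
an assignment on $G$. For $i\le j$ we have $S_i=S_i^1\cup S_i^2$, and the
lemma gives~\eqref{e:sol}. For $i>j$ we have $S_i=S_i^1$, because
$q_{j+1}$ has no neighbor outside $G_1$.

\subsubsection*{Amalgam composition}

We use the notation of Section~\ref{sec:op}. Let $j\ge0$ be the largest
index with $q_1,\dots,q_j\in K$. By symmetry, assume that $j=m$ or
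$q_{j+1}\in X_1$. Then every vertex of $Q$ in $X_2$ belongs to $A_2$. Let
$l$ be the first index with $q_l\in A_2$, and put $l=m+1$ if there is
none.

Let $a$ be the maximum weight of a clique contained in $A_2$, and set
\[
  w(u_2)=a,\qquad w(u_1)=n-w(K)-a .
\]
Since $K$ is complete to $A_2$, we have $w(u_1)\ge0$. Every clique of
$G_1$ has weight at most $n$, because $u_2$ can be replaced in it by a
heaviest clique of $A_2$. Every clique of $G_2$ has weight at most $n$,
because one that contains $u_1$ weighs at most $w(u_1)+w(K)+a$. We now
define two sequences.
\begin{itemize}
\item If $l=m+1$, then $Q^1=Q$. Otherwise $Q^1$ is obtained from $Q$ by
  replacing $q_l$ with $u_2$ and deleting the other vertices of $A_2$.
\item $Q^2$ consists of $q_1,\dots,q_j$, then the other vertices of $K$,
  then $u_1$, and then the vertices of $Q$ that are in $A_2$, in their
  order in $Q$.
\end{itemize}
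The vertices of $Q^t$ are pairwise adjacent in $G_t$. (If $l\le m$, the
vertices of $Q$ outside $A_2$ are adjacent to $q_l$, so they lie in
$A_1\cup K$.) Let $c_t$ be a solution of $(w,n,Q^t)$ on $G_t$.

Put $\kappa=|K|+1$. Then $S^2_\kappa=A_2$ and $n^2_\kappa=a$, so
$|c_2(A_2)|\le g(a)=|c_1(u_2)|$. Apply Lemma~\ref{l:rename} with
$Z_1=\{u_2\}$ and $Z_2=A_2$, and let $c$ be equal to $c_t$ on
$X_t\cup K$ for $t=1,2$. Adjacent vertices receive disjoint sets: for the
edges between $A_1$ and $A_2$, this holds because
$c(A_2)\subseteq c_1(u_2)$ and $u_2$ is complete to $A_1$. It remains to
check~\eqref{e:sol}.

\medskip\noindent{\bf Case 1:} $i\le j$.
Here $S_i\cap(X_t\cup K)\subseteq S_i^t$ for $t=1,2$, so
Lemma~\ref{l:rename} gives the bound.

\medskip\noindent{\bf Case 2:} $j<i<l$.
The sequence $Q^1$ begins with $q_1,\dots,q_i$, so $n_i^1=n_i$ and
$S_i\cap(X_1\cup K)\subseteq S_i^1$. Suppose that $S_i$ contains a vertex
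$v\in X_2$. As $v$ is adjacent to $q_{j+1}\in X_1$, we have $v\in A_2$.
Moreover $q_1,\dots,q_i\in A_1\cup K$, so $u_2\in S_i^1$. Hence
$c(v)\subseteq c_1(u_2)\subseteq c_1(S_i^1)$. It follows that
$c(S_i)\subseteq c_1(S_i^1)$, which has size at most $g(n_i)$.

\medskip\noindent{\bf Case 3:} $l\le i\le m$.
Every vertex of $S_i$ is adjacent to $q_{j+1}\in X_1$ and to
$q_l\in X_2$, so $S_i\subseteq A_1\cup K\cup A_2$. Suppose that exactly
$h\ge1$ of $q_1,\dots,q_i$ are in $A_2$, and let $b$ be their total
weight. Then
\begin{align*}
  S_i\cap(A_1\cup K)&\subseteq S^1_{i-h+1}, & n^1_{i-h+1}&=n_i+b-a,\\
  S_i\cap A_2&\subseteq S^2_{\kappa+h}, & n^2_{\kappa+h}&=a-b .
\end{align*}
Therefore $|c(S_i)|\le g(n_i+b-a)+g(a-b)\le g(n_i)$.
\end{proof}

\begin{lemma}
\label{l:reduce}
If $G$ is cap-free and all its triangle-free induced subgraphs have
Property $R_g$, then $G$ has Property $R_g$.
\end{lemma}

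\begin{proof}
We use induction on $|V(G)|$, and may assume that $G$ contains a
triangle. If $G$ is disconnected or has a cutvertex, then it has a clique
cutset. So by Theorems~\ref{th:cap} and~\ref{th:dirac}, $G$ has a
universal vertex, a clique cutset or an amalgam. In each case it is
obtained by an operation of Theorem~\ref{th:closure} from graphs
isomorphic to proper induced subgraphs of $G$, and these have Property
$R_g$ by induction.
\end{proof}

\section{Triangle-free graphs}
\label{sec:tf}

We first need some facts about $g_k$. They are classical (see
\cite{Ha,HJT} for these sequences), and we prove them for completeness.

\begin{lemma}
\label{l:gk}
Let $k\ge2$ and $n\in\N$.
\begin{enumerate}
\item[(a)] $g_k(n)=g_k(\lceil n/2\rceil)+(k-1)g_k(\lfloor n/2\rfloor)$.
\item[(b)] $(k-1)g_k(a)+g_k(b)\le g_k(a+b)$ for all integers
  $0\le a\le b$. In particular, $g_k$ is admissible.
\item[(c)] $\frac1k n^{\log_2k}\le g_k(n)\le n^{\log_2k}$.
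\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=g_k$ and $r=k-1$. To get (a), split the sum defining $g(n)$
according to the parity of $i$, and use $\sigma(2i)=\sigma(i)$ and
$\sigma(2i+1)=\sigma(i)+1$.

We prove (b) by induction on $a+b$. It is trivial if $a=0$ and follows
from (a) if $a=b$, so let $1\le a<b$. Write $x^-=\lfloor x/2\rfloor$ and
$x^+=\lceil x/2\rceil$. Then $a^-\le a^+\le b^-\le b^+<b$, and (a) gives
\[
  rg(a)+g(b)=\bigl(rg(a^+)+g(b^+)\bigr)+r\bigl(rg(a^-)+g(b^-)\bigr).
\]
By induction this is at most $g(a^++b^+)+rg(a^-+b^-)$, which equals
$g(a+b)$ unless $a$ and $b$ are both odd. If both are odd, exchange $a^+$
and $a^-$ on the right-hand side of the display. This increases it by
$(r^2-r)(g(a^+)-g(a^-))\ge0$. By induction, the new expression is at most
$g(a^-+b^+)+rg(a^++b^-)=k\,g(\frac{a+b}2)=g(a+b)$.

For (c), put $\theta=\log_2k$. By (a), $g(2^t)=k^t$, and the lower bound
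follows because $g$ is increasing. The function
$x\mapsto(n-x)^\theta+rx^\theta$ is convex on $[0,n/2]$ and equals
$n^\theta$ at both ends, so it is at most $n^\theta$ at
$\lfloor n/2\rfloor$. The upper bound follows from (a) by induction,
starting from $g(0)=0$ and $g(1)=1$.
\end{proof}

\begin{lemma}
\label{l:tf}
Let $k\ge2$ and let $B$ be a triangle-free graph. Suppose that for every
vertex $q$, some $k$-coloring of $B$ uses at most one color on $N(q)$.
Then $B$ has Property $R_{g_k}$.
\end{lemma}

\begin{proof}
Write $g=g_k$, and let $(w,n,Q)$ be an instance on $B$. Choose a coloring
$\varphi:V(B)\to[k]$, which is constant on $N(q_1)$ if $Q$ is non-empty.

Put $h=\lfloor n/2\rfloor$ and $P=[g(n)]$. Since $kg(h)=g(2h)\le g(n)$,
we can choose pairwise disjoint sets $T_1,\dots,T_k\subseteq P$, each of
size $g(h)$. For $0\le t\le h$, let $T_i(t)$ consist of the $g(t)$
smallest elements of $T_i$. For $i\in[k]$ and $0\le t\le n$, define
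\[
  L_i(t)=
  \begin{cases}
    T_i(t)&\text{if } t\le h,\\[2pt]
    P\sm\bigcup_{i'\ne i}T_{i'}(n-t)&\text{if } t>h .
  \end{cases}
\]
If $t>h$, then $n-t\le h<t$. So the second line makes sense, and it gives
$|L_i(t)|=g(n)-(k-1)g(n-t)\ge g(t)$ by Lemma~\ref{l:gk}(b). Thus
$|L_i(t)|\ge g(t)$ for all $t$. Also
$L_i(0)\subseteq L_i(1)\subseteq\dots\subseteq L_i(n)$. We can therefore
choose successively sets $M_i(0)\subseteq\dots\subseteq M_i(n)$ with
$M_i(t)\subseteq L_i(t)$ and $|M_i(t)|=g(t)$. Set
$c(v)=M_{\varphi(v)}(w(v))$.

Consider two adjacent vertices, with colors $i\ne i'$ under $\varphi$ and
with weights $t\ge t'$. Then $t+t'\le n$. If $t\le h$, their sets lie in
the disjoint sets $T_i$ and $T_{i'}$. If $t>h$, then $t'\le n-t\le h$, so
$L_{i'}(t')\subseteq T_{i'}(n-t)$, which is disjoint from $L_i(t)$. So
adjacent vertices receive disjoint sets.

Condition~\eqref{e:sol} holds for $S_0$, since $c(S_0)\subseteq P$. If
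$Q$ is non-empty, the vertices of $S_1=N(q_1)$ have weight at most $n_1$
and a common color $i$ under $\varphi$. Hence
$c(S_1)\subseteq M_i(n_1)$, a set of size $g(n_1)$. Finally, $B$ is
triangle-free, so $Q$ has at most two vertices, and $S_2=\emptyset$ if it
has two.
\end{proof}

\section{$\chi$-bounding long-unichord-free graphs}
\label{sec:upper}

Colorings with a constraint around one vertex already appear in the proof
of Theorem~\ref{th:tv} in~\cite{TV}. The ones we need can be deduced from
the statement of that theorem alone.

\begin{lemma}
\label{l:mono}
For every vertex $q$ of a triangle-free long-unichord-free graph $B$,
some 3-coloring of $B$ uses at most one color on $N(q)$.
\end{lemma}

\begin{proof}
Let $B^*$ be the 1-join composition of two disjoint copies of $B$ at the
two copies of $q$. It is long-unichord-free by Lemma~\ref{l:closed}, and
it is triangle-free because $N(q)$ is a stable set. A 4-cycle with a
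chord contains a triangle, so $B^*$ is unichord-free. By
Theorem~\ref{th:tv}, it has a 3-coloring. The two copies of $N(q)$ are
complete to each other, so one of them receives at most one color.
Restrict the coloring to the corresponding copy of $B\sm q$, and give $q$
a color that is not used on $N(q)$.
\end{proof}

\begin{theorem}
\label{th:upper}
Every long-unichord-free graph is $\chi$-bounded by $g_3$, and hence by
$x^{\log_23}$.
\end{theorem}

\begin{proof}
Such a graph is cap-free. By Lemmas~\ref{l:mono} and~\ref{l:tf}, its
triangle-free induced subgraphs have Property $R_{g_3}$. Now apply
Lemmas~\ref{l:reduce}, \ref{l:chi} and~\ref{l:gk}(c).
\end{proof}

The same argument applies to all cap-free graphs. It shows that they form
a 2-strongly Pollyanna class in the terminology of~\cite{CCDO}. A bound
of the same shape for bull-free graphs is due to Hajebi~\cite{Haj}.

\begin{theorem}
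\label{th:capfree}
Let $k\ge1$. If $G$ is cap-free and all its triangle-free induced
subgraphs are $k$-colorable, then
$\chi(G)\le g_{k+1}(\omega(G))\le\omega(G)^{\log_2(k+1)}$.
\end{theorem}

\begin{proof}
In a $k$-colored triangle-free graph, the neighborhood of any one vertex
can be recolored with a single new color. So Lemma~\ref{l:tf} applies
with $k+1$ in place of $k$, and we conclude as above.
\end{proof}

\section{Graphs that reach the bound}
\label{sec:lower}

Iterated substitution of the 5-cycle into itself gives only the exponent
$\log_2(5/2)$. To reach $g_3$ we also use 1-joins, which force more and
more colors onto a set without raising its clique number.

\begin{theorem}
\label{th:lower}
For every $n\ge1$, some long-unichord-free graph has clique number $n$
and chromatic number $g_3(n)$.
\end{theorem}

\begin{proof}
Write $g=g_3$. By Theorem~\ref{th:upper}, it is enough to construct a
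long-unichord-free graph $F_n$ with $\omega(F_n)=n$ and
$\chi(F_n)\ge g(n)$. Let $F_1$ be a single vertex. For $n\ge2$, put
$a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, and suppose that $F_a$
and $F_b$ have been constructed. By Lemma~\ref{l:gk}(a), the number
$M=g(n)-1$ equals $2g(a)+g(b)-1$.

For each $t\ge0$ we construct a graph $H_t$ and a set
$D_t\subseteq V(H_t)$ with the following properties.
\begin{enumerate}
\item[(i)] The graph $H_t^+$, obtained from $H_t$ by adding a vertex with
  neighborhood $D_t$, is long-unichord-free.
\item[(ii)] $\omega(H_t)\le n$ and $\omega(H_t[D_t])\le b$.
\item[(iii)] Every coloring of $H_t$ with at most $M$ colors uses at
  least $g(b)+t$ colors on $D_t$.
\end{enumerate}
Take $H_0=F_b$ and $D_0=V(F_b)$. Here (i) follows from
Lemma~\ref{l:closed}, and (ii) and (iii) are clear.

To form $H_{t+1}$, take two copies $(H',D')$ and $(H'',D'')$ of
$(H_t,D_t)$ and two copies $F'$ and $F''$ of $F_a$, all four being
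disjoint. Add all edges between consecutive terms of the sequence
\[
  D',\quad V(F'),\quad V(F''),\quad D'' ,
\]
and put $D_{t+1}=D'\cup D''$.

The graph $H_{t+1}^+$ arises from a 5-cycle $uv_1v_2v_3v_4u$ by four
successive 1-join compositions. At $v_1$ and $v_4$ we use $H_t^+$, and at
$v_2$ and $v_3$ we use $F_a$ with a universal vertex added; each time the
composition is at the added vertex. So (i) follows from
Lemma~\ref{l:closed}.

A clique of $H_{t+1}$ lies in $H'$, in $H''$, or in the union of two
consecutive terms of the sequence. So it has at most $n$ vertices. There
is no edge between $D'$ and $D''$, and (ii) follows.

For (iii), consider a coloring of $H_{t+1}$ with at most $M$ colors. It
uses at least $2g(a)$ colors on $V(F')\cup V(F'')$. None of these occurs
on both $D'$ and $D''$. Hence at most $M-2g(a)=g(b)-1$ colors occur on
both, and the number of colors on $D_{t+1}$ is at least
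\[
  2\bigl(g(b)+t\bigr)-\bigl(g(b)-1\bigr)\ge g(b)+t+1 .
\]

Finally, let $F_n=H_t$ with $t=2g(a)$. Since $g(b)+t=M+1$, property (iii)
shows that $F_n$ has no coloring with $M$ colors, that is,
$\chi(F_n)\ge g(n)$. As $F_n$ contains $H_1$, which has a clique of size
$a+b$, property (ii) gives $\omega(F_n)=n$.
\end{proof}

\section{Polynomial $\chi$-bounds and amalgams}
\label{sec:poly}

In view of Theorem~\ref{th:closure}, our task is to show that a
polynomial $\chi$-bound implies Property $R_g$ for some polynomial $g$.
We do this through the next lemma, in which every vertex has its own
upper limit on the colors it may use. We will need the inequality
\begin{equation}\label{e:diff}
  y^p-x^p\ge(y-x)y^{p-1}\qquad(0\le x\le y,\ p\ge1).
\end{equation}

\begin{lemma}
\label{l:levels}
Let $d\ge1$ be an integer, let $p=6d+32$, and let $B$ be $\chi$-bounded
by $x^d$. Let $w,\ell:V(B)\to\N$ be such that $w(v)\ge8$ for every vertex
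$v$, and
\begin{equation}\label{e:level}
  w(C)\le\max_{v\in C}\ell(v)\qquad\text{for every non-empty clique } C .
\end{equation}
Then each vertex $v$ can be given a set $c(v)\subseteq[\ell(v)^p]$ of
size $w(v)^p$, so that adjacent vertices receive disjoint sets.
\end{lemma}

\begin{proof}
Note that $w(v)\le\ell(v)$ by~\eqref{e:level}. Call $v$ \emph{light} if
$w(v)\le\frac23\ell(v)$, and \emph{heavy} otherwise. We will color the
light vertices with colors close to their upper limits, and then color
the heavy vertices greedily.

A \emph{dyadic interval} is an interval $J=(a,a+s]$, where
$s\in\{1,2,4,\dots\}$ and $a$ is a positive multiple of $s$. Any two
dyadic intervals are disjoint or nested. Put
$W(J)=\{a^p+1,\dots,(a+s)^p\}$. For a light vertex $v$, let
$J(v)=(a,a+s]$ be the unique dyadic interval with
\[
  8s\le w(v)<16s\qquad\text{and}\qquad a+s\le\ell(v)<a+2s .
\]
It exists because $8\le w(v)\le\ell(v)$. We have
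$W(J(v))\subseteq[\ell(v)^p]$ and
\begin{equation}\label{e:near}
  \ell(v)<a+w(v)/4 .
\end{equation}
Let $V_J$ be the set of light vertices $v$ with $J(v)=J$. Let $\mu(J)$ be
the largest weight in $V_J$, or $0$ if $V_J$ is empty, and put
$\rho(J)=\chi(B[V_J])\,\mu(J)^p$.

\medskip\noindent{\bf Claim 1.} \emph{If $J=(a,a+s]$ is dyadic, then
$\rho(J)\le\frac12s^2a^{p-2}$.}
\medskip

We may assume that $V_J\ne\emptyset$. Write $\mu=\mu(J)$. For $v\in V_J$,
\eqref{e:near} gives $\ell(v)<a+\ell(v)/6$. So $\ell(v)<6a/5$ and
$w(v)<4a/5$, and in particular $\mu<4a/5$. All weights in $V_J$ exceed
$\mu/2$, so~\eqref{e:level} gives $\omega(B[V_J])\le3a/\mu$. Now
$p-d-2=5(d+6)$, $(4/5)^5<1/3$ and $\mu<16s$, so
\[
  \rho(J)\le\Bigl(\frac{3a}{\mu}\Bigr)^d\mu^p
  =3^d\mu^2a^{p-2}\Bigl(\frac{\mu}{a}\Bigr)^{p-d-2}
  \le\frac{256}{3^6}\,s^2a^{p-2}.
\]
This proves Claim~1.

\medskip\noindent{\bf Claim 2.} \emph{There are pairwise disjoint sets
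$Y(J)\subseteq W(J)$ with $|Y(J)|=\rho(J)$, one for each dyadic interval
$J$.}
\medskip

Treat the finitely many intervals with $\rho(J)>0$ in non-decreasing
order of length. When we reach $J=(a,a+s]$, a set $Y(J')$ chosen earlier
can meet $W(J)$ only if $J'\subseteq J$. For each power of two
$s'\le s$, there are $s/s'$ dyadic intervals of length $s'$ in $J$. By
Claim~1 and~\eqref{e:diff},
\[
  \sum_{J'\subseteq J}\rho(J')
  \le\sum_{s'\le s}\frac{s}{s'}\cdot\frac{s'^2(a+s)^{p-2}}2
  \le s^2(a+s)^{p-2}\le s(a+s)^{p-1}\le|W(J)| .
\]
The sum on the left includes $\rho(J)$ itself, so there is room for
$Y(J)$. This proves Claim~2.

\medskip
For each $J$, take an optimal coloring of $B[V_J]$ and split $Y(J)$ into
blocks of size $\mu(J)^p$, one for each color class. Give each
$v\in V_J$ a set of $w(v)^p$ colors from the block of its class. This
colors the light vertices as required.

We now treat the heavy vertices in non-decreasing order of $\ell$. Let
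$v$ be the current one, and put $L=\ell(v)$ and $\delta=L-w(v)$, so that
$0\le\delta<L/3$. We count the colors of $[L^p]$ that already occur on
neighbors of $v$.

Let $u$ be a light neighbor of $v$ that has a color in $[L^p]$, and let
$J(u)=(a,a+s]$. Then $a<L$, so~\eqref{e:level} and~\eqref{e:near} give
\[
  w(u)+w(v)\le\max(\ell(u),L)<L+w(u)/4 .
\]
Hence $w(u)<4\delta/3$ and $s<\delta/6$. For a given $s$, at most $L/s$
dyadic intervals of length $s$ have $a<L$. By Claim~1, the number of
colors of $[L^p]$ on light neighbors is therefore at most
\[
  \sum_{s<\delta/6}\frac Ls\cdot\frac{s^2L^{p-2}}2
  \le\frac{\delta L^{p-1}}6,
\]
where $s$ ranges over the powers of two.

Let $u$ be a heavy neighbor of $v$ that is already colored. Then
$\ell(u)\le L$, so $w(u)\le\delta$ by~\eqref{e:level}, and
$\ell(u)<3\delta/2$ because $u$ is heavy. All colors on such neighbors
are thus positive integers that do not exceed
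\[
  (3\delta/2)^p\le(3\delta/2)(L/2)^{p-1}\le\delta L^{p-1}/2 .
\]

In total, at most $\delta L^{p-1}$ colors of $[L^p]$ are unavailable.
By~\eqref{e:diff}, this is at most $L^p-w(v)^p$. So $w(v)^p$ colors
remain for $v$.
\end{proof}

\begin{lemma}
\label{l:polyR}
Let $d\ge1$ be an integer. Every graph $\chi$-bounded by $x^d$ has
Property $R_g$ for the admissible function $g(x)=(8x)^{6d+32}$.
\end{lemma}

\begin{proof}
Let $(w,n,Q)$ be an instance on such a graph. For each vertex $v$, let
$i(v)$ be the largest $i$ with $v\in S_i$, and put $\ell(v)=8n_{i(v)}$.
If $C$ is a non-empty clique and $i=\min_{v\in C}i(v)$, then
$C\subseteq S_i$, so $8w(C)\le8n_i=\max_{v\in C}\ell(v)$. We may
therefore apply Lemma~\ref{l:levels}, with weights $8w$, to the subgraph
induced by the vertices of positive weight. Give the empty set to the
other vertices. Each vertex $v$ then has $g(w(v))$ colors. If $v\in S_i$,
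then $\ell(v)\le8n_i$, so $c(v)\subseteq[g(n_i)]$. This
gives~\eqref{e:sol}.
\end{proof}

\begin{theorem}
\label{th:poly}
Let $d\ge1$ be an integer and let $\mathcal B$ be a class $\chi$-bounded
by $x^d$. The closure of $\mathcal B$ under amalgam composition,
substitution and gluing along a clique is $\chi$-bounded by
$(8x)^{6d+32}$. In particular, these operations together preserve
polynomial $\chi$-boundedness.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{l:polyR},
Theorem~\ref{th:closure} and Lemma~\ref{l:chi}. For the second, note that
$\chi=\omega$ whenever $\omega\le1$. So every polynomially $\chi$-bounded
class is $\chi$-bounded by $x^d$ for some $d$.
\end{proof}

\section{Open questions}
\label{sec:open}

\subsection*{Cap-free graphs}

Can $g_{k+1}$ be replaced by $g_k$ in Theorem~\ref{th:capfree} for all
$k\ge2$? It can for $k=2$, because bipartite graphs satisfy the
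hypothesis of Lemma~\ref{l:tf}. Since $g_2$ is the identity, this
recovers the known fact that cap-free graphs with no induced odd cycle of
length at least~5 are perfect. For $k=3$, Theorem~\ref{th:lower} shows
that nothing smaller than $g_3$ is possible.

\subsection*{Excluding subdivisions of the house}

Theorem~\ref{th:upper} applies to graphs with no induced subdivision of
the house. Our lower bound does not carry over, since a 1-join
composition of two 5-cycles contains such a subdivision. Is this smaller
class $\chi$-bounded by a linear function?

\subsection*{Other operations}

The properties studied in~\cite{PT} are also closed under an operation
called proper 2-cutset composition, which we did not need. Does the
closure in Theorem~\ref{th:poly} remain polynomially $\chi$-bounded when
this operation is allowed as well? Also, we made no attempt to optimize
the degree $6d+32$, and it would be interesting to know its correct
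value.

\end{document}
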